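\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\qedsymbol}{$\diamond$}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\title{A short proof of global solvability for a 2D chemotaxis-fluid system\\ with measure data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Ferreira and Lima on the planar chemotaxis-Navier-Stokes system. Arbitrary finite measures as initial density and vorticity generate a global solution in the critical Kato classes, and this solution is unique when the atomic parts are small. A single weighted $L^{3/2}$-inequality, whose constants do not depend on the velocity, controls both the density and the vorticity. The global solution is then a limit of solutions of linear problems. No nonlinear local theory, higher-order estimates or continuation argument are needed. The smallness condition on the oxygen takes the form $\|c_0\|_\infty\le 1$, and uniqueness holds in the whole existence class.
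\end{abstract}

\section{Introduction}

The subject of this note is the Cauchy problem in $\R^2\times(0,\infty)$ for
\begin{equation}\label{CNS}
\begin{cases}
\partial_t n+u\cdot\nabla n=\Delta n-\nabla\cdot(n\nabla c),\\[1mm]
\partial_t c+u\cdot\nabla c=\Delta c-nc,\\[1mm]
\partial_t \zeta+u\cdot\nabla\zeta=\Delta\zeta+\nabla^\perp\cdot(n\nabla\phi),\qquad u=S*\zeta,\\[1mm]
(n,c,\zeta)|_{t=0}=(n_0,c_0,\zeta_0).
\end{cases}
\end{equation}
Bacteria of density $n$ swim up the gradient of the oxygen concentration $c$ and consume the oxygen. Both are carried by a viscous fluid with velocity $u$ and vorticity $\zeta$, on which the bacteria act through a given potential $\phi$. We write $x^\perp=(-x_2,x_1)$, and $S(x)=x^\perp/(2\pi|x|^2)$ is the Biot-Savart kernel. The sign conventions for $S$ and $\phi$ play no role below.

System \eqref{CNS} is the vorticity form of the prototypical case of a model of Tuval \textit{et al.} \cite{Tuval}. For data that are functions, global solutions of this and related planar systems were obtained under various hypotheses in \cite{DLM,Winkler,CKL,ZZ}. For the Navier-Stokes equations alone, Giga, Miyakawa and Osada \cite{GMO} and Kato \cite{Kato} treated a measure as initial vorticity, with uniqueness when its atomic part is small. Gallagher and Gallay \cite{GG} removed that restriction. Without the fluid, Heihoff \cite{Heihoff} constructed classical solutions in bounded domains starting from a measure $n_0$ and a small $c_0\in L^\infty$.

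The coupled problem with measure data was studied by Ferreira and Lima \cite{FL}. Their main result, \cite[Theorem 5.6]{FL}, concerns finite measures $n_0\geq0$ and $\zeta_0$ of any size, a small $c_0\ge0$ in $L^\infty$ with $\nabla c_0\in L^2$, and $\nabla\phi\in H^2$. It provides a global solution in all the critical Kato classes, unique if the atomic parts of $n_0$ and $\zeta_0$ are small. Their proof consists of a contraction argument for $L^1$-data, a bootstrap of exponents, an induction on derivatives, a compactness argument, three further a priori estimates, and continuation in time. We are not aware of any other proof.

Our purpose is to prove this result directly (see Theorems \ref{existence} and \ref{main}). We need only $\|c_0\|_\infty\le1$ and $\nabla\phi\in L^3\cap L^\infty$, a space that contains $H^2(\R^2)$. The threshold for the atomic parts is an absolute constant, and no smallness is asked of competing solutions.

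The proof rests on a differential inequality for $\int n^{3/2}(\cos c)^{-1/2}dx$ which uses only that $\nabla\cdot u=0$ and that the consumption term has a sign. It serves three purposes.
\begin{itemize}
\item It bounds $t^{1/3}\|n(t)\|_{3/2}$ by the mass. Since $3/2<2$, its dissipation also makes the force $\nabla^\perp n\cdot\nabla\phi$ integrable down to $t=0$. The same inequality with $c=0$ then bounds $\zeta$.
\item It remains true when the velocity and the consumption rate are frozen at an earlier time. The frozen system is a sequence of linear equations, and so it is globally solvable.
\item As $t\to0$, its right-hand side detects only the atoms of the data. This yields uniqueness.
\end{itemize}
The remaining quantity, $\nabla c$, is estimated without any smallness of $u$ by cutting the Duhamel integral close to its upper end.

Several ingredients are borrowed. Functionals $\int n^pg(c)$ were used for the consumption model by Tao \cite{Tao}, in the presence of a fluid by Chae, Kang and Lee \cite{CKL}, and with a trigonometric weight by Baghaei and Khelghati \cite{BK}. The closest precedent for our estimate of $n$ is \cite{Heihoff}, where such a functional is multiplied by a power of $t$ to handle measures. Extracting smoothing from dissipation goes back to Nash \cite{Nash}, and splitting at the scale $\sqrt t$ to Schonbek \cite{Schonbek}. Retarded coefficients are familiar from \cite{CKN}. Lemma \ref{L1} uses the doubling of variables with a concave modulus, as in \cite{PP,Eberle}; it replaces the fundamental-solution estimates employed for the same purpose in \cite{GG}. Lemma \ref{atoms} is a variant of an estimate in \cite{GMO,Kato}.

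Section \ref{sP} collects the linear tools, and Section \ref{sA} contains the a priori estimates. The global solution is constructed in Section \ref{sE}. Section \ref{sU} deals with uniqueness and completes the main theorem.

\section{Preliminaries}\label{sP}

We write $\|\cdot\|_q$ for the norm of $L^q(\R^2)$. The space of finite Radon measures, with the total variation norm, is denoted by $\M$, and $\mu_a$ is the atomic part of $\mu\in\M$. Unless other arguments are displayed, a constant $C$ depends at most on the exponents involved. For $0<T<\infty$ we use the Kato norms
\[
[f]_{d,q}=\sup_{0<t<T}t^{\frac d2-\frac1q}\|f(t)\|_q .
\]
The index $d$ records the scaling: it is $2$ for $n$ and $\zeta$, $1$ for $u$ and $\nabla c$, and $0$ for $c$. For fixed $d$ these norms interpolate in $q$. H\"older's inequality reads $[fg]_{d+d',q}\le[f]_{d,p}[g]_{d',r}$, where $\frac1q=\frac1p+\frac1r$.

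Recall that $\|\nabla^ke^{t\Delta}f\|_q\le Ct^{-\frac k2-\frac1r+\frac1q}\|f\|_r$ for $1\le r\le q\le\infty$, and that
\begin{equation}\label{heat}
[e^{t\Delta}\mu]_{2,p}\le C\|\mu\|_\M\quad(1\le p\le\infty),\qquad
[e^{t\Delta}f]_{1,q}\le C\|f\|_2\quad(2\le q\le\infty).
\end{equation}
By density, $[e^{t\Delta}f]_{1,4}\to0$ as $T\to0$ for each $f\in L^2$. We also use the standard inequalities
\begin{gather}
\|f-e^{\tau\Delta}f\|_q\le C\sqrt\tau\,\|\nabla f\|_q,\label{split}\\
\|S*f\|_4\le C\|f\|_{4/3},\qquad \|S*f\|_6\le C\|f\|_{3/2},\qquad \|S*f\|_\infty^2\le C\|f\|_1\|f\|_\infty .\label{BS}
\end{gather}
Finally, set $\D f(t)=\int_0^te^{(t-s)\Delta}f(s)\,ds$.

\begin{lemma}\label{duhamel}
Let $k\in\{0,1\}$ and $1\le q\le\infty$.
\begin{itemize}
\item[$(i)$] If $r_0,r\in[1,q]$ satisfy $\frac d2-\frac1{r_0}<1$ and $\frac k2+\frac1r-\frac1q<1$, then
\[
[\nabla^k\D f]_{d+k-2,q}\le C\big([f]_{d,r_0}+[f]_{d,r}\big).
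\]
\item[$(ii)$] Let $w(t)=e^{(t-\sigma)\Delta}w(\sigma)+\int_\sigma^t\nabla^ke^{(t-s)\Delta}f(s)\,ds$ for $0<\sigma\le t<T$, with $\|w(\sigma)\|_q\le K$ and $\|f(s)\|_q\le K$. Then $(y,t)\mapsto w(\cdot+y,t)\in L^q$ has a modulus of continuity on $\R^2\times[2\sigma,T)$ that depends only on $K,\sigma,T$.
\end{itemize}
\end{lemma}

\begin{proof}
For $(i)$, apply the $L^{r_0}$-$L^q$ heat estimate when $s<t/2$, and the $L^r$-$L^q$ estimate when $s>t/2$. For $(ii)$, the claim is clear for the first term. The second is the space-time convolution of $f1_{(\sigma,T)}$ with $1_{(0,T)}\nabla^kH\in L^1(\R^3)$, where $H$ is the heat kernel, and translations are continuous in $L^1(\R^3)$.
\end{proof}

The next lemma is classical for bounded drifts, and that case suffices to construct solutions. The singular case is what allows us to prove uniqueness among solutions of arbitrary size.

\begin{lemma}\label{L1}
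Let $\mu\in\M$, $f\in L^1(\R^2\times(0,T))$ and $[b]_{1,\infty}+[w]_{2,1}<\infty$. If $w=e^{t\Delta}\mu-\nabla\cdot\D(bw)+\D f$, then
\[
\|w(t)\|_1\le\|\mu\|_\M+\int_0^t\|f(s)\|_1\,ds,\qquad 0<t<T.
\]
\end{lemma}

\begin{proof}
Fix $t$ and $\psi\in C_c^\infty(\R^2)$ with $|\psi|\le1$, and let $K=1+[b]_{1,\infty}$. Choose $b_j\in C_c^\infty(\R^2\times(0,t))$ with $|b_j|\le Ks^{-1/2}$ and $b_j\to b$ a.e. Let $\theta_j$ be the smooth solution, vanishing at spatial infinity, of
\[
\partial_s\theta_j+\Delta\theta_j+b_j\cdot\nabla\theta_j=0,\qquad\theta_j(t)=\psi .
\]
Then $|\theta_j|\le1$ and
\[
\int w(t)\psi=\int\theta_j(0)\,d\mu+\int_0^t\!\!\int f\theta_j+\int_0^t\!\!\int w\,(b-b_j)\cdot\nabla\theta_j .
\]
It suffices to find $a>0$ such that $s^{1/2-a}|\nabla\theta_j|$ is bounded uniformly in $j$. Indeed, the last integral then tends to zero by dominated convergence.

Let $\Phi(z)=1-e^{-Kz}+\lambda z$, with $\lambda=e^{-4K^2}$. The function
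\[
\Psi:=-4\Phi''+\big(\tfrac z2-2K\big)\Phi'=\big(2K^2+\tfrac{Kz}2\big)e^{-Kz}+\lambda\big(\tfrac z2-2K\big)
\]
is positive on $[0,\infty)$, as one sees by separating $z\le4K$ from $z>4K$. Also, $\Psi/\Phi\to\frac12$ at infinity. Hence $\Psi>a\Phi$ for some $a>0$. For any $L>0$, this says that $\omega(r,s)=Ls^a\Phi(r/\sqrt s)$ satisfies
\begin{equation}\label{barrier}
\omega_s+4\omega_{rr}+2Ks^{-1/2}\omega_r<0 .
\end{equation}
Take $L$, independent of $j$, so large that $Z=\theta_j(x,s)-\theta_j(y,s)-\omega(|x-y|,s)$ is nonpositive at $s=t$.

Suppose that $Z$ is positive somewhere in $\R^4\times[\sigma,t]$, with $\sigma>0$. Since $\theta_j$ vanishes at infinity and $\omega$ grows linearly in $r$, the maximum of $Z$ on this set is attained. At the maximum point $x\ne y$ and $s<t$, so $\partial_sZ\le0$. With $e=(x-y)/|x-y|$, we have $\nabla\theta_j(x)=\nabla\theta_j(y)=\omega_re$. The second derivatives of $Z$ in the directions $(e,-e)$ and $(e^\perp,e^\perp)$ give $\Delta\theta_j(x)-\Delta\theta_j(y)\le4\omega_{rr}$. The equation and \eqref{barrier} now yield
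\[
\partial_sZ\ge-4\omega_{rr}-2Ks^{-1/2}\omega_r-\omega_s>0,
\]
a contradiction. Thus $Z\le0$, and so $|\nabla\theta_j|\le L\Phi'(0)s^{a-1/2}$.
\end{proof}

\section{A priori estimates}\label{sA}

From now on the data satisfy
\begin{equation}\label{data}
n_0,\zeta_0\in\M,\qquad n_0\ge0,\qquad 0\le c_0\le1,\qquad\nabla c_0\in L^2,\qquad\nabla\phi\in L^3\cap L^\infty .
\end{equation}
We treat \eqref{CNS} and its approximations together. For $h\ge0$, consider
\begin{equation}\label{IF}
\begin{cases}
n=e^{t\Delta}n_0-\nabla\cdot\D(nv+n\nabla c),\\[1mm]
c=e^{t\Delta}c_0-\D(v\cdot\nabla c+mc),\\[1mm]
\zeta=e^{t\Delta}\zeta_0-\nabla\cdot\D(\zeta v)+\nabla^\perp\cdot\D(n\nabla\phi).
\end{cases}
\end{equation}
Here $(m,v)=(n,S*\zeta)$ if $h=0$. If $h>0$, these coefficients are frozen:
\[
(m,v)(t)=\begin{cases}(0,0),&0<t<h,\\ (n,S*\zeta)(jh),&jh\le t<(j+1)h,\quad j\ge1.\end{cases}
\]
Since $t\le2jh$ in the second line, in all cases we have
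\begin{equation}\label{frozen}
\nabla\cdot v=0,\qquad[m]_{2,p}\le2[n]_{2,p}\quad(p\geq1),\qquad[v]_{1,q}\le2[S*\zeta]_{1,q}\quad(q>2).
\end{equation}

\begin{definition}\label{class}
The space $X(T)$ consists of the triples $(n,c,\zeta)$ such that, for all $p\in[1,\infty)$ and $q\in[2,\infty)$, the map $t\mapsto(n,\zeta,c,\nabla c)(t)$ is continuous from $(0,T)$ to $L^p\times L^p\times L^\infty\times L^q$ and
\begin{equation}\label{norms}
[n]_{2,p}+[\zeta]_{2,p}+[c]_{0,\infty}+[\nabla c]_{1,q}<\infty .
\end{equation}
A \textit{mild solution} of \eqref{CNS} is a solution of \eqref{IF} with $h=0$.
\end{definition}

This is the class of \cite[Theorems 5.4 and 5.6]{FL}. We first show that a few of its norms control all the others, however large they are.

\begin{proposition}\label{boot}
Let $(n,c,\zeta)\in X(T)$ solve \eqref{IF} for some $h\ge0$. Let $K$ be an upper bound for $\|n_0\|_\M$, $\|\zeta_0\|_\M$, $\|\nabla c_0\|_2$, $[c]_{0,\infty}$, and for $[n]_{2,p}$ and $[\zeta]_{2,p}$ with $p=1$ and $p=\frac32$. Then the norms in \eqref{norms} are at most $C(K,T,\phi)$ for all $p\in[1,\infty]$ and $q\in[2,\infty]$.
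\end{proposition}

\begin{proof}
\textit{Step 1: $\nabla c$ in $L^4$.} Put $A=[\nabla c]_{1,4}<\infty$. By \eqref{BS} and \eqref{frozen}, $[v]_{1,4}\le CK$. Let $0<\varepsilon<\frac12$. Writing $v\cdot\nabla c=\nabla\cdot(vc)$ for $s<(1-\varepsilon)t$, we get
\begin{align*}
\|\nabla\D(v\cdot\nabla c)(t)\|_4
&\le C\int_0^{(1-\varepsilon)t}\frac{\|vc\|_4}{t-s}\,ds+C\int_{(1-\varepsilon)t}^t\frac{\|v\cdot\nabla c\|_2}{(t-s)^{3/4}}\,ds\\
&\le Ct^{-1/4}\big(K^2\varepsilon^{-1}+K\varepsilon^{1/4}A\big).
\end{align*}
Lemma \ref{duhamel} $(i)$ gives $[\nabla\D(mc)]_{1,4}\le C[mc]_{2,3/2}\le CK^2$. Hence
\[
A\le CK+CK^2\varepsilon^{-1}+CK\varepsilon^{1/4}A,
\]
and a small $\varepsilon=\varepsilon(K)$ gives $A\le C(K)$.

\textit{Step 2: $n$ and $\zeta$.} Let $W=|n|+|\zeta|$ and $B=|v|+|\nabla c|+|\nabla\phi|$, so that $[B]_{1,4}\le C(K,T,\phi)$. The fluxes in the first and third equations of \eqref{IF} are bounded by $BW$. Lemma \ref{duhamel} $(i)$, with $d=3$, $r_0=1$ and $\frac1r=\frac14+\frac1p$, gives
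\[
[W]_{2,q}\le CK+C[B]_{1,4}\big([W]_{2,4/3}+[W]_{2,p}\big)\qquad\text{if }\ p\ge\tfrac43,\quad 0\le\tfrac1p-\tfrac1q<\tfrac14 .
\]
Apply this along the exponents $\frac32,2,3,6,\infty$.

\textit{Step 3: the other norms of $\nabla c$.} Now \eqref{BS} bounds $[v]_{1,\infty}$. So $G=v\cdot\nabla c+mc$ satisfies $[G]_{2,2}+[G]_{2,4}\le C(K,T,\phi)$. By Lemma \ref{duhamel} $(i)$, $[\nabla\D G]_{1,2}\le C[G]_{2,2}$ and $[\nabla\D G]_{1,\infty}\le C[G]_{2,4}$. We conclude by \eqref{heat} and interpolation.
\end{proof}

Let us note two consequences for any solution of \eqref{IF} in $X(T)$. First, each flux $F$ has $[F]_{3,1}<\infty$, so that $\|\D F(t)\|_1=O(\sqrt t)$. Likewise $\|\D G(t)\|_2=O(\sqrt t)$. Using also \eqref{split}, we see that
\begin{equation}\label{trace}
n(t)\to n_0\ \text{ and }\ \zeta(t)\to\zeta_0\ \text{ in }\mathcal S',\qquad\|c(t)-c_0\|_2\to0,\qquad\text{as }t\to0 .
\end{equation}
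Second, on each interval $(\sigma,T)$ with $\sigma>0$, the functions $n,\zeta,m,v,\nabla c$ are bounded and $F,G\in L^2_{x,t}$. On such intervals the $L^2$-theory of the heat equation gives
\begin{equation}\label{reg}
n,\zeta\in L^2_tH^1_x\cap H^1_tH^{-1}_x,\qquad\partial_tc,\ \nabla^2c\in L^2_{x,t}.
\end{equation}
So the equations hold in differential form and may be tested in the usual way. Moreover, $\nabla^\perp\cdot(n\nabla\phi)=\nabla^\perp n\cdot\nabla\phi$.

We come to the main estimate. With an absolute constant $\kappa>0$, fixed in the proof, put
\begin{equation}\label{Lambda}
\Lambda(w)=\sup_{0<t<T}t^{1/3}\|e^{\kappa t\Delta}w(t)\|_{3/2},\qquad\text{so that}\qquad\Lambda(w)\le C[w]_{2,1}.
\end{equation}

\begin{proposition}\label{key}
Let $(n,c,\zeta)\in X(T)$ solve \eqref{IF} for some $h\ge0$, and let $M=\|n_0\|_\M$. Then $n\ge0$, $0\le c\le1$ and, with absolute constants $C$,
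\begin{align}
\|n(t)\|_1&=M,&[n]_{2,3/2}&\le C\Lambda(n),\label{est-n}\\
\|\zeta(t)\|_1&\le\|\zeta_0\|_\M+CM\|\nabla\phi\|_3\,t^{1/6},&[\zeta]_{2,3/2}&\le C\Lambda(\zeta)+CM\|\nabla\phi\|_\infty T^{1/2}.\label{est-z}
\end{align}
\end{proposition}

\begin{proof}
\textit{Step 1: signs.} Integrating the first equation of \eqref{IF} gives $\int n(t)=M$. Lemma \ref{L1}, with $b=v+\nabla c$, gives $\|n(t)\|_1\le M$. Hence $n\ge0$ and $m\ge0$. Testing the equation for $c$ with $(c-1)_+$ and with $c_-$ shows that the $L^2$-norms of these two functions do not increase. They tend to zero as $t\to0$ by \eqref{trace}, so $0\le c\le1$.

\textit{Step 2: the weighted inequality.} Let $(w,\gamma,f)$ be either $(n,c,0)$ or $(\zeta,0,\nabla^\perp n\cdot\nabla\phi)$. In both cases $0\le\gamma\le1$ and
\[
\partial_tw+v\cdot\nabla w=\Delta w-\nabla\cdot(w\nabla\gamma)+f,\qquad\partial_t\gamma+v\cdot\nabla\gamma=\Delta\gamma-m\gamma .
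\]
Let $g(\gamma)=(\cos\gamma)^{-1/2}\in[1,2]$ and $E=\int|w|^{3/2}g(\gamma)$. The transport terms do not contribute to $E'$, because $\nabla\cdot v=0$. Integration by parts gives
\begin{equation}\label{identity}
E'=-\int|w|^{-1/2}Q-\int|w|^{3/2}g'm\gamma+\frac32\int|w|^{-1/2}w\,gf ,
\end{equation}
where the integrands are zero on $\{w=0\}$ and, with $\xi=\nabla w$ and $\eta=w\nabla\gamma$,
\[
Q=\tfrac34g|\xi|^2+\big(3g'-\tfrac34g\big)\xi\cdot\eta+\big(g''-\tfrac32g'\big)|\eta|^2 .
\]
To justify \eqref{identity}, replace $|w|^{3/2}$ by $\beta(w)=(w^2+\varepsilon)^{3/4}-\varepsilon^{3/4}$, use \eqref{reg}, and integrate over a compact subinterval of $(0,T)$. We have $|\beta^{(i)}(w)|\le\frac32|w|^{3/2-i}$ for $i=0,1,2$. So, as $\varepsilon\to0$, dominated convergence applies to every term except the nonnegative one, $\beta''g|\nabla w|^2$. Fatou's lemma then shows that $|w|^{-1/2}|\nabla w|^2$ is integrable, and this term converges too.

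With $\tau=\tan\gamma\in[0,2]$ we have $g'=\frac12\tau g\ge0$ and $g''=(\frac12+\frac34\tau^2)g$. Therefore
\[
Q=\tfrac34g\Big(\big|\xi+(\tau-\tfrac12)\eta\big|^2+\tfrac5{12}|\eta|^2\Big)\ge\delta|\nabla w|^2
\]
for an absolute $\delta>0$. For the rest of the proof write $\|\cdot\|=\|\cdot\|_{3/2}$. By H\"older's inequality,
\[
\|\nabla w\|^2\le\|w\|^{1/2}\int|w|^{-1/2}|\nabla w|^2,\qquad\int|w|^{1/2}|f|\le\|w\|^{1/2}\|f\| .
\]
Thus $y=E^{4/3}$, which lies between $\|w\|^2$ and $3\|w\|^2$, satisfies $y'+\delta\|\nabla w\|^2\le C\|w\|\|f\|$. Consequently
\[
(t^{5/6}y)'+\delta t^{5/6}\|\nabla w\|^2\le Ct^{-1/6}\|w\|^2+t^{11/6}\|f\|^2 .
\]
By \eqref{split}, $\|w\|^2\le2t^{-2/3}\Lambda(w)^2+C\kappa t\|\nabla w\|^2$. We fix $\kappa$ so small that the last term is absorbed by half of the dissipation. Since $t^{5/6}y=O(t^{1/6})$ as $t\to0$, integration gives
\begin{equation}\label{master}
t^{5/6}\|w(t)\|^2+\int_0^ts^{5/6}\|\nabla w\|^2ds\le C\Lambda(w)^2t^{1/6}+C\int_0^ts^{11/6}\|f\|^2ds .
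\end{equation}

\textit{Step 3: conclusion.} For $w=n$, inequality \eqref{master} gives \eqref{est-n}, and also
\begin{equation}\label{grad-n}
\int_0^ts^{5/6}\|\nabla n\|^2ds\le CM^2t^{1/6}.
\end{equation}
By the Cauchy-Schwarz inequality, $f=\nabla^\perp n\cdot\nabla\phi$ then satisfies
\[
\int_0^t\|f\|_1\,ds\le\|\nabla\phi\|_3\int_0^t\|\nabla n\|\,ds\le CM\|\nabla\phi\|_3\,t^{1/6}.
\]
Lemma \ref{L1}, with $b=v$, yields the first bound in \eqref{est-z}. The second follows from \eqref{master} for $w=\zeta$, because $\int_0^ts^{11/6}\|f\|^2ds\le CM^2\|\nabla\phi\|_\infty^2t^{7/6}$ by \eqref{grad-n}.
\end{proof}

\section{Global-in-time solutions with measure data}\label{sE}

The preceding bounds do not depend on $h$, and they hold on every finite time interval. It remains to solve the frozen system and let $h\to0$.

\begin{theorem}[Existence]\label{existence}
Under \eqref{data}, system \eqref{CNS} has a mild solution on $(0,\infty)$ that belongs to $X(T)$ for every finite $T$.
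\end{theorem}

\begin{proof}
For $h>0$, consider \eqref{IF} with the data $e^{h\Delta}(n_0,c_0,\zeta_0)$. These satisfy \eqref{data} with no larger norms, and they lie in $Y\times Y_1\times Y$, where
\[
Y=L^1\cap L^\infty,\qquad Y_1=\{c\in L^\infty:\nabla c\in L^2\cap L^\infty\}.
\]
Suppose that the solution is known up to time $jh$, with values in this space. Then $m\in Y$ and $v\in L^\infty$ are known on $[jh,(j+1)h)$. On $[jh,(j+1)h]$ we solve first for $c$, then for $n$, and then for $\zeta$. Each equation is a linear Volterra equation in $Y_1$ or $Y$ whose kernel has norm $O((t-s)^{-1/2})$, so its Neumann series converges. By induction we obtain a solution $(n_h,c_h,\zeta_h)$ for all times. It is bounded in $Y\times Y_1\times Y$ on finite intervals, and it belongs to every $X(T)$ by Lemma \ref{duhamel} $(ii)$.

By Proposition \ref{key}, \eqref{Lambda} and Proposition \ref{boot}, its norms \eqref{norms} are bounded uniformly in $h$, including those with $p=q=\infty$. Lemma \ref{duhamel} $(ii)$ with $q=\infty$ and the Arzel\`a-Ascoli theorem give a sequence $h\to0$ along which
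\[
(n_h,c_h,\nabla c_h,\zeta_h)\to(n,c,\nabla c,\zeta)\quad\text{locally uniformly in }\R^2\times(0,\infty).
\]
The limit obeys the same bounds by Fatou's lemma. The frozen coefficients $(m_h,v_h)$ converge pointwise to $(n,S*\zeta)$. For $v_h$ this holds because $S\in L^1_{\rm loc}$, while the region $|x-y|>R$ contributes at most $[\zeta_h]_{2,1}/R$ to the convolution.

Hence the fluxes $F_h$ and the sources $G_h$ converge pointwise. Fix $(x,t)$. For each $s\in(0,t)$ the spatial convolutions in \eqref{IF} converge by dominated convergence. They are $O(s^{-1/2}+(t-s)^{-1/2})$ uniformly in $h$: use the bounds on $[F_h]_{3,1}$ and $[G_h]_{2,2}$ for $s<t/2$, and the $L^\infty$-bounds for $s>t/2$. So the time integrals converge too, and $(n,c,\zeta)$ solves \eqref{IF} with $h=0$ and the original data. Its continuity in time follows from Lemma \ref{duhamel} $(ii)$.
\end{proof}

\section{Uniqueness and the main theorem}\label{sU}

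We first check that, for short times, $\Lambda$ is controlled by the atoms of the data.

\begin{lemma}\label{atoms}
Suppose that $w(t)\to\mu\in\M$ in $\mathcal S'$ as $t\to0$, and that $\limsup_{t\to0}\|w(t)\|_1\le\|\mu\|_\M$. Then $\lim_{T\to0}\Lambda(w)\le C\|\mu_a\|_\M$.
\end{lemma}

\begin{proof}
Let $\nu_t=|w(t)|\,dx$ and $\nu=|\mu|$. We have $\liminf_{t\to0}\nu_t(U)\ge\nu(U)$ for every open set $U$, and the total masses converge. By the portmanteau theorem, $\nu_t\to\nu$ against bounded continuous functions.

Put $\tau=\kappa t$ and $k_\rho(x)=e^{-|x|^2/\rho}$. If $8\tau\le\rho$, the symmetry of the heat kernel and Jensen's inequality give
\[
\|e^{\tau\Delta}w(t)\|_{3/2}^{3/2}\le\int e^{\tau\Delta}\big((e^{\tau\Delta}\nu_t)^{1/2}\big)\,d\nu_t\le\int(e^{2\tau\Delta}\nu_t)^{1/2}d\nu_t\le\tau^{-1/2}\int(k_\rho*\nu_t)^{1/2}d\nu_t .
\]
Since $\widehat{\nu_t}\to\widehat\nu$ pointwise and boundedly, $k_\rho*\nu_t\to k_\rho*\nu$ uniformly. So the last integral tends to $\int(k_\rho*\nu)^{1/2}d\nu$ as $t\to0$. As $\rho\to0$, this in turn tends to $\sum_x\nu(\{x\})^{3/2}\le\|\mu_a\|_\M^{3/2}$.
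\end{proof}

The following statement contains \cite[Theorem 5.6]{FL}.

\begin{theorem}[Main theorem]\label{main}
Let $n_0,\zeta_0\in\M$ with $n_0\ge0$, and let $0\le c_0\le1$ with $\nabla c_0\in L^2(\R^2)$. Let $\nabla\phi\in H^2(\R^2)$ or, more generally, $\nabla\phi\in L^3\cap L^\infty$.
\begin{itemize}
\item[$(i)$] System \eqref{CNS} has a global mild solution that belongs to $X(T)$ for every finite $T$. It satisfies $n\ge0$ and $0\le c\le1$, and it attains the initial data in $\mathcal S'$.
\item[$(ii)$] There is an absolute constant $\varepsilon>0$ such that, if $\|n_{0,a}\|_\M+\|\zeta_{0,a}\|_\M<\varepsilon$, then for each $T$ there is only one mild solution in $X(T)$.
\item[$(iii)$] Whatever the atomic parts, every mild solution in $X(T_0)$, $T_0>0$, extends to a global solution as in $(i)$.
\end{itemize}
\end{theorem}

\begin{proof}
Part $(i)$ follows from Theorem \ref{existence}, Proposition \ref{key} and \eqref{trace}.

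For $(ii)$, let $(n,c,\zeta)$ and $(\bar n,\bar c,\bar\zeta)$ be two mild solutions with the same data. All constants below are absolute. By \eqref{trace} and Proposition \ref{key}, Lemma \ref{atoms} applies to $n$ and $\zeta$. Hence, after decreasing $T$, estimates \eqref{est-n}, \eqref{est-z} and \eqref{BS} give
\[
[n]_{2,3/2}+[\zeta]_{2,3/2}+[u]_{1,6}\le C\varepsilon,
\]
and likewise for the second solution. We may also assume that $[e^{t\Delta}\nabla c_0]_{1,4}+[\nabla\phi]_{1,4}\le\varepsilon$. Lemma \ref{duhamel} $(i)$ with $r_0=r$ gives
\begin{equation}\label{bilinear}
\begin{aligned}
[\nabla\D F]_{2,3/2}&\le C[F]_{3,r},&&r\in\{\tfrac{12}{11},\tfrac65\},\\
[\D G]_{0,\infty}+[\nabla\D G]_{1,4}&\le C[G]_{2,r},&&r\in\{\tfrac32,\tfrac{12}5\}.
\end{aligned}
\end{equation}
These cover all the products in \eqref{IF}: take $r=\frac{12}{11}$ for $n\nabla c$ and $n\nabla\phi$, $r=\frac65$ for $nu$ and $\zeta u$, $r=\frac32$ for $nc$, and $r=\frac{12}5$ for $u\cdot\nabla c$. In particular $[\nabla c]_{1,4}\le C\varepsilon+C\varepsilon[\nabla c]_{1,4}$. For small $\varepsilon$ it follows that $[\nabla c]_{1,4}\le C\varepsilon$, and the same holds for $\bar c$. Now set
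\[
d_1=[n-\bar n]_{2,3/2},\qquad d_2=[c-\bar c]_{0,\infty}+[\nabla c-\nabla\bar c]_{1,4},\qquad d_3=[\zeta-\bar\zeta]_{2,3/2}.
\]
Subtracting the equations and using \eqref{bilinear}, we obtain
\[
d_1+d_3\le C\varepsilon(d_1+d_2+d_3),\qquad d_2\le Cd_1+C\varepsilon(d_2+d_3).
\]
Inserting the first inequality into the second gives $d_1+d_2+d_3\le C\varepsilon(d_1+d_2+d_3)$. So, if $\varepsilon$ is small, the two solutions agree near $t=0$.

Observe next that a mild solution in $X(T)$ can be restarted at any $\sigma\in(0,T)$. Its value at time $\sigma$ satisfies \eqref{data} by Proposition \ref{key} and has no atoms, and its translate in time is a mild solution in $X(T-\sigma)$. By continuity in time and the local uniqueness just proved, the two solutions therefore agree on the whole original interval.

For $(iii)$, apply $(i)$ to the value of the solution at time $T_0/2$. By $(ii)$, the resulting global solution agrees with the given one on $(T_0/2,T_0)$, and so it extends it.
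\end{proof}

We close with some comments on the statement and on its relation to \cite{FL}.

\begin{remark}
\leavevmode
\begin{itemize}
\item[$(i)$] (A single set of exponents) The local theory of \cite[Section 3]{FL} uses one triple of exponents, subject to their Condition A. A mild solution in that space lies in $X(T)$, so Theorem \ref{main} applies to it. Indeed, Condition A gives, for $w=n$ and for $w=\zeta$, some $p$ with $[w]_{2,p}<\infty$. Each drift $b$ acting on $w$ has $[b]_{1,r}<\infty$ for some $r\in(2,\infty)$ with $\frac12<\frac1p+\frac1r\le1$. As in Step 2 of Proposition \ref{boot}, Lemma \ref{duhamel} $(i)$ enlarges the interval of those $\frac1q\in[0,1]$ with $[w]_{2,q}<\infty$ by a fixed amount on each side. Iterate this for $n$ and then for $\zeta$. It follows that $[u\cdot\nabla c+nc]_{2,2}<\infty$, which bounds $[\nabla c]_{1,q}$ for $2\le q<\infty$.

\item[$(ii)$] (Regularity) For positive times the fluxes and sources are bounded, so $n,\zeta,c,\nabla c$ and $u$ are locally H\"older continuous. If $\nabla\phi\in H^2$, then $\nabla\phi$ is H\"older continuous as well. Interior Schauder estimates, applied in turn to $c$, $n$ and $\zeta$, then show that the solution is classical for $t>0$.

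\item[$(iii)$] (Two steps of the earlier proof) Proposition \ref{key} also supplies two steps that need further justification in \cite{FL}. The first is the common existence time for mollified data in \cite[Section 4]{FL}, which the contraction argument alone does not give when there are large atoms. The second is the $L^1$-bound for $\zeta$. The inequality $\|\zeta(t)\|_1\le\|\zeta(\sigma)\|_1$ used in \cite[Proposition 5.2]{FL} leaves out the force, and \eqref{est-z} takes its place.
\end{itemize}
\end{remark}

\begin{thebibliography}{99}
\small

\bibitem{BK} K. Baghaei and A. Khelghati, Boundedness of classical solutions for a chemotaxis model with consumption of chemoattractant, C. R. Math. 355 (2017), 633--639.

\bibitem{CKN} L. Caffarelli, R. Kohn and L. Nirenberg, Partial regularity of suitable weak solutions of the Navier-Stokes equations, Comm. Pure Appl. Math. 35 (1982), 771--831.

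\bibitem{CKL} M. Chae, K. Kang and J. Lee, Global existence and temporal decay in Keller-Segel models coupled to fluid equations, Comm. Partial Differential Equations 39 (2014), 1205--1235.

\bibitem{DLM} R. Duan, A. Lorz and P. Markowich, Global solutions to the coupled chemotaxis-fluid equations, Comm. Partial Differential Equations 35 (2010), 1635--1673.

\bibitem{Eberle} A. Eberle, Reflection couplings and contraction rates for diffusions, Probab. Theory Related Fields 166 (2016), 851--886.

\bibitem{FL} L. C. F. Ferreira and D. P. A. Lima, Global solutions for a 2D chemotaxis-fluid system with large measures as initial density and vorticity, arXiv:2303.10736.

\bibitem{GG} I. Gallagher and Th. Gallay, Uniqueness for the two-dimensional Navier-Stokes equation with a measure as initial vorticity, Math. Ann. 332 (2005), 287--327.

\bibitem{GMO} Y. Giga, T. Miyakawa and H. Osada, Two-dimensional Navier-Stokes flow with measures as initial vorticity, Arch. Rational Mech. Anal. 104 (1988), 223--250.

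\bibitem{Heihoff} F. Heihoff, Can a chemotaxis-consumption system recover from a measure-type aggregation state in arbitrary dimension?, arXiv:2308.14934.

\bibitem{Kato} T. Kato, The Navier-Stokes equation for an incompressible fluid in $\R^2$ with a measure as the initial vorticity, Differential Integral Equations 7 (1994), 949--966.

\bibitem{Nash} J. Nash, Continuity of solutions of parabolic and elliptic equations, Amer. J. Math. 80 (1958), 931--954.

\bibitem{PP} A. Porretta and E. Priola, Global Lipschitz regularizing effects for linear and nonlinear parabolic equations, J. Math. Pures Appl. 100 (2013), 633--686.

\bibitem{Schonbek} M. E. Schonbek, $L^2$ decay for weak solutions of the Navier-Stokes equations, Arch. Rational Mech. Anal. 88 (1985), 209--222.

\bibitem{Tao} Y. Tao, Boundedness in a chemotaxis model with oxygen consumption by bacteria, J. Math. Anal. Appl. 381 (2011), 521--529.

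\bibitem{Tuval} I. Tuval, L. Cisneros, C. Dombrowski, C. W. Wolgemuth, J. O. Kessler and R. E. Goldstein, Bacterial swimming and oxygen transport near contact lines, Proc. Natl. Acad. Sci. USA 102 (2005), 2277--2282.

\bibitem{Winkler} M. Winkler, Global large-data solutions in a chemotaxis-(Navier-)Stokes system modeling cellular swimming in fluid drops, Comm. Partial Differential Equations 37 (2012), 319--351.

\bibitem{ZZ} Q. Zhang and X. Zheng, Global well-posedness for the two-dimensional incompressible chemotaxis-Navier-Stokes equations, SIAM J. Math. Anal. 46 (2014), 3078--3105.

\end{thebibliography}

\end{document}
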